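\documentclass[12pt]{amsart}
\usepackage{amssymb, a4wide, url, hyperref}

\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Local character expansions without classification]{Local character expansions for principal series without the Zelevinsky classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible constituent of a principal series of a $p$-adic general linear group, Gurevich related the local character expansion to the dimensions of degenerate Whittaker models. We give a simpler proof of his formula. The Zelevinsky classification, on which the original proof rests, is replaced by a short induction that ends at generic representations. The multiplicativity theorem for local character expansions is not needed either.
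\end{abstract}

\maketitle

\section{Introduction}

The size of a representation of a reductive $p$-adic group can be measured by the singularity of its character at the identity, or by its supply of degenerate Whittaker functionals. M{\oe}glin and Waldspurger \cite{MW87} showed that the two measurements agree at leading order. For principal series of general linear groups, Gurevich \cite{Gur24} found the exact relation between them at all orders. This note derives that relation from the basic properties of Jacquet modules and derivatives.

Fix a $p$-adic field $F$, put $G_n=GL_n(F)$, and let $P(n)$ be the set of partitions of $n$. A composition $\alpha$ of $n$ determines a block upper-triangular subgroup $P_\alpha=M_\alpha N_\alpha$ of $G_n$, with normalized induction and Jacquet functors $\mathbf{i}_\alpha$ and $\mathbf{r}_\alpha$. All representations are smooth and complex.

Two families of integers, indexed by $P(n)$, are attached to a finite-length representation $\pi$ of $G_n$. The first comes from the Harish-Chandra--Howe expansion \cite{How74,HC99} of its character,
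\[
\Theta_\pi(1+X)=\sum_{\beta\in P(n)}c_\beta(\pi)\,\widehat{\mu}_{\mathcal{O}_\beta}(X),
\]
valid for small regular $X\in\mathfrak{gl}_n(F)$. Here $\mathcal{O}_\beta$ is the nilpotent orbit of Jordan type $\beta$, and $\widehat{\mu}_{\mathcal{O}_\beta}$ is the Fourier transform of its invariant measure. As in \cite{Gur23,Gur24,HV23}, the measures are scaled so that $c_{\beta^t}(\mathbf{i}_\beta(\mathbf{1}))=1$, where $\beta^t$ is the transpose of $\beta$. The second family is
\[
d_\alpha(\pi)=\dim\Wh(\mathbf{r}_\alpha(\pi)),
\]
where $\Wh$ is the exact functor of Whittaker coinvariants for $M_\alpha$.

For $\alpha,\beta\in P(n)$, let $s(\alpha,\beta)$ count the matrices with entries in $\{0,1\}$, row sums $\alpha_1,\alpha_2,\ldots$ and column sums $\beta_1,\beta_2,\ldots$. An irreducible representation $\pi$ is called \textit{principal} if $\mathbf{r}_{(1,\ldots,1)}(\pi)\neq0$, that is, if it embeds in a representation induced from a character of the Borel subgroup.

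\begin{theorem}[{\cite[Theorem 1.1]{Gur24}}]\label{thm:main}
If $\pi$ is a principal irreducible representation of $G_n$ and $\alpha\in P(n)$, then
\[
d_\alpha(\pi)=\sum_{\beta\in P(n)}s(\alpha,\beta^t)\,c_\beta(\pi).
\]
\end{theorem}

There is no restriction on $p$ or on the ramification of $\pi$.

The Iwahori-spherical case was first obtained in \cite{Gur23}, for $p>2n$, by means of Hecke algebras. The proof in \cite{Gur24} checks the identity on Zelevinsky-standard representations, using the multiplicativity theorem of Henniart and Vign\'eras \cite{HV23}. It then quotes the fact that these representations form a basis of the Grothendieck group of the principal Bernstein blocks. Most of the weight lies in this last step, which rests on the classification of irreducible representations by multisegments and on the description of the constituents of standard modules \cite[Theorems 6.1 and 7.1, Corollary 7.5]{Zel80}. The appendix of \cite{LM16} offers another route to the classification, through Jacquet modules and unitarity.

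\subsection{Bypassing the classification}

We keep Gurevich's idea of testing the identity on representations induced from characters. To make use of it, one only has to know that every principal $\pi$ is some linear combination of them, and this can be seen without parameterizing the irreducible representations. If $\pi$ is generic, it is a product of twisted Steinberg representations. If it is not, it equals a product of representations of smaller groups, minus terms that are covered by an induction. Both statements come from one observation on the highest derivative, Lemma \ref{lem:prefix}.

Thus we use neither the Zelevinsky nor the Langlands classification, and we need no Bernstein decomposition, Hecke algebras, or results from \cite{HV23}. The tools are the geometric lemma, cuspidal support and the formal properties of derivatives from \cite{BZ77}, the commutativity of induction in the Grothendieck group, and the classical properties of the Steinberg representation. They are stated where they are used.

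\subsection{Sources}

Proposition \ref{prop:span} is a known consequence of \cite[Corollary 7.5]{Zel80}; our contribution is the short proof. Its ingredients have precedents. Lemma \ref{lem:prefix} is the argument behind \cite[Lemma 4.7]{BZ77}. Lemma \ref{lem:generic} is a case of \cite[Theorem 9.7]{Zel80}, and we prove it by Bernstein and Zelevinsky's method of excluding non-generic constituents. The embedding used in the final induction is that of Jantzen \cite[Lemma 2.1.2]{Jan07}; see also \cite[Section 2.2]{LM16}. What we have not seen elsewhere is that a suitable instance of this embedding reduces the whole problem to the generic case. Lemmas \ref{lem:d} and \ref{lem:c} appear in \cite{Gur24}, and the second goes back to Howe \cite{How74}. All of these statements are proved below.

The second formula of \cite{Gur24}, which involves Kazhdan--Lusztig polynomials, is stated in terms of the classification and is not discussed here.

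\section{Products of characters}\label{sect:products}

Write $\times$ for normalized parabolic induction, and let $G_0$ be the trivial group. Under $\times$, the sum over $n\geq0$ of the Grothendieck groups of finite-length $G_n$-representations is a commutative ring \cite[5.4]{BDK86}. Let $\mathcal{A}$ be the subring generated by the one-dimensional representations. Its part of degree $n$ is spanned by the classes of the representations
\[
\zeta=\xi_1\times\cdots\times\xi_r,\qquad \xi_j\text{ a character of }G_{\beta_j},\quad\beta=(\beta_1,\ldots,\beta_r)\in P(n).
\]
We call $\zeta$ a \textit{product of characters of shape $\beta$}.

\begin{proposition}\label{prop:span}
The class of every principal irreducible representation lies in $\mathcal{A}$.
\end{proposition}

This is proved in Section \ref{sect:span}. Both sides of Theorem \ref{thm:main} are additive in $\pi$, and by the next two lemmas both equal $s(\alpha,\beta)$ on a product of characters of shape $\beta$. So the proposition implies the theorem.

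The \textit{derivative} $\pi^{(k)}$ of a $G_n$-representation $\pi$ is the $G_{n-k}$-representation obtained by applying $\Wh$ to the second factor of $\mathbf{r}_{(n-k,k)}(\pi)$. Derivatives are exact and satisfy the Leibniz rule \cite[Lemma 4.5]{BZ77}
\[
[(\tau\times\rho)^{(k)}]=\sum_{i+j=k}[\tau^{(i)}\times\rho^{(j)}].
\]

\begin{lemma}\label{lem:d}
If $\zeta$ has shape $\beta$, then $d_\alpha(\zeta)=s(\alpha,\beta)$.
\end{lemma}

\begin{proof}
For $\alpha=(\alpha_1,\ldots,\alpha_k)$, the space $\Wh(\mathbf{r}_\alpha(\zeta))$ is obtained by taking successive derivatives of orders $\alpha_k,\ldots,\alpha_1$. For $m\geq1$, the first derivative of a character of $G_m$ is a character of $G_{m-1}$, and the higher derivatives vanish. So a term of the iterated Leibniz rule selects $\alpha_i$ distinct factors of $\zeta$ for each $i$, in such a way that the $j$-th factor is selected $\beta_j$ times in all. There are $s(\alpha,\beta)$ such terms, each of dimension one.
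\end{proof}

\begin{lemma}\label{lem:c}
If $\zeta$ has shape $\beta$, then $\Theta_\zeta(1+X)=\widehat{\mu}_{\mathcal{O}_{\beta^t}}(X)$ for small regular $X$.
\end{lemma}

\begin{proof}
Let $K$ be the standard maximal compact subgroup, and let $\mathfrak{p},\mathfrak{n}$ be the Lie algebras of $P_\beta,N_\beta$. Write $\zeta$ as the unnormalized induction of a character $\xi$ of $P_\beta$, realized on functions on $K$. A test function $f$ acts with kernel $(g,g')\mapsto\int_{P_\beta}f(g^{-1}bg')\xi(b)\,db$. Near the identity, $\xi$ is trivial and the left Haar measure $db$ is an additive Haar measure on $1+\mathfrak{p}$. Hence, if $f(1+X)=\varphi(X)$ with $\varphi$ supported near zero,
\[
\tr\zeta(f)=\int_K\int_{\mathfrak{p}}\varphi(g^{-1}Yg)\,dY\,dg=\int_K\int_{\mathfrak{n}}\widehat{\varphi}(g^{-1}Zg)\,dZ\,dg .
\]
The second equality is Fourier inversion, as $\mathfrak{n}=\mathfrak{p}^\perp$ for the trace form.

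The measure applied to $\widehat{\varphi}$ on the right is $G_n$-invariant, because $P_\beta$ scales $dZ$ by its modulus character. It is carried by $\mathcal{O}_{\beta^t}$, which meets $\mathfrak{n}$ in a non-empty Zariski open set. So it is a multiple of $\mu_{\mathcal{O}_{\beta^t}}$. The factor does not depend on $\xi$, and equals $1$ by our normalization.
\end{proof}

\section{Reduction to generic representations}\label{sect:span}

Call the characters of $F^\times$ \textit{letters}, and put $\nu=|\cdot|_F$. A character of the diagonal torus is then a \textit{word} $w=(\chi_1,\ldots,\chi_n)$, and we set $I(w)=\chi_1\times\cdots\times\chi_n$. The \textit{words of} a finite-length representation $\pi$ are the composition factors of $\mathbf{r}_{(1,\ldots,1)}(\pi)$, counted with multiplicity. A \textit{prefix} of $\pi$ is the multiset of letters in an initial part of one of its words.

A \textit{segment} is a set $\Delta=\{\chi,\nu\chi,\ldots,\nu^{m-1}\chi\}$, ordered by the exponent of $\nu$. Its \textit{upper} and \textit{lower parts} are its upward closed and downward closed subsets, possibly empty. Inversion and multiplication by $\nu$ act letter by letter on words and multisets, and $\nu\sigma$ denotes the twist of a representation $\sigma$ by $\nu\circ\det$.

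We use the following standard facts.

\begin{enumerate}
\item[(a)] \textit{Geometric lemma} \cite[2.12]{BZ77}. The words of $\tau\times\rho$ are the shuffles of the words of $\tau$ with those of $\rho$, with multiplicity. Also, $\mathbf{r}_{(n-k,k)}(I(w))$ has a filtration with quotients of the form $I(u)\boxtimes I(v)$.

\item[(b)] \textit{Cuspidal support} \cite[Theorem 2.9]{BZ77}. Every irreducible subquotient $\pi$ of $I(w)$ is principal. Its words are rearrangements of $w$, and their common multiset of letters is denoted $\supp\pi$. Since induction commutes with contragredients and twists, $\supp\pi^\vee=(\supp\pi)^{-1}$ and $\supp\nu\pi=\nu\supp\pi$.

\item[(c)] \textit{Steinberg representation} \cite[Section 8]{Cas95}, \cite[X.4]{BW00}. The Steinberg representation of $G_m$ is self-dual, has the single word $(\nu^{(m-1)/2},\ldots,\nu^{(1-m)/2})$, and its class is the alternating sum of the classes of $C^\infty(P\backslash G_m)$ over the standard parabolic subgroups $P$. By twisting, each segment $\Delta$ gives a representation $\St(\Delta)$ whose single word lists $\Delta$ in decreasing order, with $\St(\Delta)^\vee\cong\St(\Delta^{-1})$ and $[\St(\Delta)]\in\mathcal{A}$.

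\item[(d)] \textit{Mirabolic functors} \cite[3.2--3.5]{BZ77}. Let $Q<G_n$ consist of the matrices with last row $(0,\ldots,0,1)$. For $1\leq k\leq n$, the functors $E_k=(\Phi^+)^{k-1}\Psi^+$ and $\widehat{E}_k=(\widehat{\Phi}^+)^{k-1}\Psi^+$ take $G_{n-k}$-representations to $Q$-representations, and
\[
\operatorname{Hom}_Q(\pi,\widehat{E}_k(\sigma))\cong\operatorname{Hom}_{G_{n-k}}(\pi^{(k)},\sigma),\qquad E_k(\sigma)^\vee\cong\widehat{E}_k((\nu\sigma)^\vee).
\]
If $\pi\neq0$ and $k$ is maximal with $\pi^{(k)}\neq0$, then $k\geq1$ and $E_k(\pi^{(k)})$ is a non-zero subrepresentation of $\pi|_Q$.
\end{enumerate}

Recall that $\pi$ is \textit{generic} if $\Wh(\pi)=\pi^{(n)}$ is non-zero.

\begin{lemma}\label{lem:prefix}
A non-generic principal irreducible representation $\pi$ has a non-empty prefix $x$ such that $(\nu x)^{-1}$ is a prefix of $\pi^\vee$.
\end{lemma}

\begin{proof}
By (a) and (b), both factors of any irreducible subquotient of $\mathbf{r}_{(n-k,k)}(\pi)$ are principal. So the support of any irreducible subquotient of $\pi^{(k)}$ is a prefix of $\pi$. The same applies to $\pi^\vee$.

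Take $k$ maximal with $\pi^{(k)}\neq0$; then $k<n$. Restriction of linear forms is a non-zero $Q$-map $\pi^\vee\to E_k(\pi^{(k)})^\vee$. By (d), it yields a non-zero map $(\pi^\vee)^{(k)}\to(\nu\pi^{(k)})^\vee$. Hence $\pi^{(k)}$ has an irreducible subquotient $\sigma$ such that $(\nu\sigma)^\vee$ occurs in $(\pi^\vee)^{(k)}$. Take $x=\supp\sigma$.
\end{proof}

\begin{lemma}\label{lem:generic}
A generic principal irreducible representation $\pi$ is a product of representations $\St(\Delta)$. In particular, $[\pi]\in\mathcal{A}$.
\end{lemma}

\begin{proof}
For each $h\geq1$, split the set of letters that occur at least $h$ times in $\supp\pi$ into maximal segments. Let $\Delta_1,\ldots,\Delta_r$ be all the segments so obtained; their sum as multisets is $\supp\pi$. If $\theta$ is the top letter of $\Delta_i$ and $\nu\theta\in\Delta_j$, then $\Delta_j$ arises from a smaller $h$ than $\Delta_i$ does, and therefore $\Delta_i\subseteq\Delta_j$.

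Suppose that $\Pi=\St(\Delta_1)\times\cdots\times\St(\Delta_r)$ has a non-generic irreducible subquotient, and apply Lemma \ref{lem:prefix} to it. We get a non-empty prefix $x$ of $\Pi$ such that $(\nu x)^{-1}$ is a prefix of $\Pi^\vee$. By (a) and (c),
\[
x=x_1+\cdots+x_r,\qquad\nu x=y_1+\cdots+y_r,
\]
where $x_i$ is an upper part and $y_i$ a lower part of $\Delta_i$. As $x$ is finite, it has a letter $\chi\notin\nu x$, say $\chi\in x_i$. Then $x_i$ contains the top letter $\theta$ of $\Delta_i$, so $\nu\theta\in y_j$ for some $j$. Now $\chi\in\Delta_i\subseteq\Delta_j$, and $\chi$ lies below $\nu\theta$. Hence $\chi\in y_j\subseteq\nu x$, a contradiction.

So all composition factors of $\Pi$ are generic. But $\Pi$ embeds in some $I(w)$ with $w$ an arrangement of $\supp\pi$, and $\pi$ occurs in $I(w)$ by commutativity. By Lemma \ref{lem:d}, $\dim\Wh(I(w))=1$, so $\pi$ is the only generic composition factor of $I(w)$, and it occurs once. Thus $\Pi\cong\pi$.
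\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
For a principal irreducible representation $\pi$ of $G_n$, $n\geq1$, let
\[
S=\{\chi\;:\;\nu\chi\in\supp\pi\},
\]
and let $\ell=\ell(\pi)$ be the largest size of a prefix of $\pi$ with all letters in $S$. Being finite, $\supp\pi$ has a letter outside $S$, so $\ell<n$. We induct on $n$, and for fixed $n$ on $\ell$. By Lemma \ref{lem:generic} we may assume that $\pi$ is not generic. Then $\ell>0$, since the prefix $x$ of Lemma \ref{lem:prefix} satisfies $\nu x\subseteq\supp\pi$.

Choose a word $uv$ of $\pi$ in which $u$ consists of $\ell$ letters from $S$. The torus is commutative, so $uv$ is a quotient of the finite-dimensional module $\mathbf{r}_{(1,\ldots,1)}(\pi)$. By Frobenius reciprocity, $\pi$ embeds in $I(u)\times I(v)$. Passing to composition series of the two factors, we get an embedding
\[
\pi\hookrightarrow\tau\times\rho,
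\]
where $\tau$ and $\rho$ are irreducible subquotients of $I(u)$ and $I(v)$. They are principal by (b).

By Frobenius reciprocity again, $\mathbf{r}_{(\ell,n-\ell)}(\pi)$ maps onto $\tau\boxtimes\rho$. So the concatenations of a word of $\tau$ with a word of $\rho$ all occur in $\pi$, with their multiplicities. By maximality of $\ell$, no word of $\rho$ begins with a letter of $S$. Every shuffle other than concatenation moves the first letter of the word of $\rho$ into one of the first $\ell$ places. By (a), each word of $(\tau\times\rho)/\pi$ therefore has a letter outside $S$ among its first $\ell$ letters.

The composition factors $\pi_1,\ldots,\pi_m$ of $(\tau\times\rho)/\pi$ are principal with the same support as $\pi$, by (b), and we have just shown that $\ell(\pi_i)<\ell$. Since $0<\ell<n$, the induction hypothesis also applies to $\tau$ and $\rho$. Hence
\[
[\pi]=[\tau]\,[\rho]-[\pi_1]-\cdots-[\pi_m]\in\mathcal{A}.\qedhere
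\]
\end{proof}

\begin{thebibliography}{BDK86}

\bibitem[BDK86]{BDK86}
J.~Bernstein, P.~Deligne and D.~Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 180--192.

\bibitem[BW00]{BW00}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Math. Surveys Monogr. 67, Amer. Math. Soc., 2000.

\bibitem[BZ77]{BZ77}
I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced representations of reductive $\mathfrak{p}$-adic groups.~I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[Cas95]{Cas95}
W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[Gur23]{Gur23}
M.~Gurevich, \emph{A triangular system for local character expansions of Iwahori-spherical representations of general linear groups}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 21--30.

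\bibitem[Gur24]{Gur24}
M.~Gurevich, \emph{On local character expansions for principal series representations of general linear groups}, arXiv:2405.16872.

\bibitem[HC99]{HC99}
Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, Univ. Lecture Ser. 16, Amer. Math. Soc., 1999.

\bibitem[How74]{How74}
R.~Howe, \emph{The Fourier transform and germs of characters (case of $GL_n$ over a $p$-adic field)}, Math. Ann. \textbf{208} (1974), 305--322.

\bibitem[HV23]{HV23}
G.~Henniart and M.-F.~Vign\'eras, \emph{Representations of $GL_n(D)$ near the identity}, arXiv:2305.06581.

\bibitem[Jan07]{Jan07}
C.~Jantzen, \emph{Jacquet modules of $p$-adic general linear groups}, Represent. Theory \textbf{11} (2007), 45--83.

\bibitem[LM16]{LM16}
E.~Lapid and A.~M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, with an appendix joint with M.~Tadi\'c, Selecta Math. (N.S.) \textbf{22} (2016), 2347--2400.

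\bibitem[MW87]{MW87}
C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem[Zel80]{Zel80}
A.~V.~Zelevinsky, \emph{Induced representations of reductive $\mathfrak{p}$-adic groups.~II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
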